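\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ti}{\tilde}
\newcommand{\Si}{S_{\rm int}}
\newcommand{\xH}{x_{\rm H}}
\newcommand{\txH}{\tilde x_{\rm H}}
\newcommand{\qed}{\nopagebreak\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}
\newcommand{\prf}[1]{\medskip\noindent{\bf Proof of #1}\ }
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

\title{Sharp conditions for tightness of voter model interfaces}
\author{Claude}
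\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study mixtures of long-range voter and exclusion dynamics on the integers, started with zeroes on the left and ones on the right. Interface tightness means that this state is positively recurrent modulo translations. For symmetric exclusion rates, Sturm and Swart showed that a finite second moment is sufficient. We prove that it is also necessary, which is new even for the pure voter model. We then drop the symmetry. For all rates with a finite second moment, we show that interface tightness is equivalent to boundedness of the expected number of boundaries. This gives an explicit criterion whenever a certain combination of the rates has constant sign. In particular, we determine exactly when the nearest-neighbor model is ergodic, and thereby prove a conjecture of Belitsky, Ferrari, Menshikov, and Popov from 2001.
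\end{abstract}

\section{Introduction and main results}

Fix $q,p:\Z\to[0,\infty)$ with $q(0)=p(0)=0$. The {\em swapping voter model} $X=(X_t)_{t\geq0}$ is the Feller process on $\{0,1\}^\Z$ with generator
\begin{equation}\label{gen}
\begin{split}
Gf(x):={}&\sum_{ij}q(i-j)1_{\{x(i)\neq x(j)\}}\{f(x^{\{i\}})-f(x)\}\\
&+\sum_{ij}p(i-j)1_{\{x(i)=0,\ x(j)=1\}}\{f(x^{\{i,j\}})-f(x)\},
\end{split}
\end{equation}
where $x^\Lambda$ is $x$ with the types in $\Lambda$ reversed. Thus site $j$ infects site $j+k$ with its type at rate $q(k)$, and a one at $j$ swaps with a zero at $j+k$ at rate $p(k)$. Neither $q$ nor $p$ needs to be symmetric. We write $a:=q+p$ and assume throughout that
\begin{equation}\label{ass}
\sum_k|k|a(k)<\infty,\qquad q\not\equiv0,\qquad\{k:a(k)>0\}\mbox{ generates the group }\Z.
\end{equation}
The second moment $\sigma^2:=\sum_kk^2a(k)$ may be infinite.

Let $\Si$ be the countable set of all $x$ with $x(-i)=0$ and $x(i)=1$ for $i$ large enough. Under (\ref{ass}) the process never leaves $\Si$. Unless indicated otherwise, we start it in the Heaviside state $\xH:=1_{[0,\infty)}$. Writing $\ti x$ for the class of all translates of $x$, we obtain a Markov chain $\ti X$. As in \cite{CD95,SS08}, {\em interface tightness} means that $\txH$ is a positively recurrent (possibly absorbing) state of $\ti X$. Since $q\not\equiv0$, infections can always remove the leftmost one or the rightmost zero, so $\txH$ is accessible from every state. Hence interface tightness holds if and only if $\ti X$ has an invariant law. This law is then unique, and we call it $\pi$.

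For voter models without swapping, Cox and Durrett \cite{CD95} obtained interface tightness from a finite third moment. Belhaouari, Mountford, and Valle \cite{BMV07} weakened this to $\sigma^2<\infty$, and showed that tightness fails if a moment of some order strictly less than two is infinite. This leaves out rates such as $q(k)=|k|^{-3}$. Sturm and Swart \cite[Theorem~1]{SS08} proved that $\sigma^2<\infty$ remains sufficient in the presence of symmetric swapping. Our first result is the converse of their theorem.

\begin{theorem}{\bf(Symmetric swapping)}\label{T:sym}
Assume that $p$ is symmetric. Then $X$ exhibits interface tightness if and only if $\sigma^2<\infty$.
\end{theorem}

For asymmetric $p$, moments alone do not decide the matter. Let
\begin{equation}
I_n(x):=|\{i\in\Z:x(i)\neq x(i+n)\}|\qquad(n\in\Z),
\end{equation}
so that $I_1(x)$ is the number of {\em boundaries} of $x$, and put
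\begin{equation}
c(n):=q(n)+q(-n)+n\big(p(n)-p(-n)\big)\qquad(n\geq1).
\end{equation}

\begin{theorem}{\bf(Tightness and the number of boundaries)}\label{T:gen}
Assume that $\sigma^2<\infty$. Then the following statements are equivalent.
\begin{enumerate}
\item $X$ exhibits interface tightness.
\item $\sup_{t\geq0}\E[I_1(X_t)]<\infty$.
\item $\liminf_{T\to\infty}\frac1T\int_0^T\E[I_1(X_t)]\,\di t<\infty$.
\end{enumerate}
If they hold, then $\pi(I_1)<\infty$ and
\begin{equation}\label{equi}
\sum_{n=1}^\infty c(n)\,\pi(I_n)=\sigma^2.
\end{equation}
\end{theorem}

For $p\equiv0$, the identity (\ref{equi}) is due to Sun, Swart, and Yu \cite{SSY19}.

\begin{theorem}{\bf(Asymmetric swapping)}\label{T:asym}
Assume that $\sigma^2<\infty$.
\begin{enumerate}
\item If $c(n)\geq0$ for all $n$ and $c\not\equiv0$, then $X$ exhibits interface tightness.
\item If $c(n)\leq0$ for all $n$, then $X$ does not exhibit interface tightness.
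\end{enumerate}
\end{theorem}

Part~(i) contains \cite[Theorem~1]{SS08}. The two parts together cover all nearest-neighbor rates. Up to a reflection, the {\em exclusion-voter model} of Belitsky, Ferrari, Menshikov, and Popov \cite{BFMP01} is the nearest-neighbor model with
\begin{equation}\label{EV}
q(1)=q(-1)=\beta/2,\qquad p(1)=(1-\beta)\alpha,\qquad p(-1)=(1-\beta)(1-\alpha),
\end{equation}
where our $\alpha$ is their $p$. Here each boundary is updated at rate one. There is also a discrete-time version, in which one uniformly chosen boundary is updated in each step.

The arguments in \cite{BFMP01} give ergodicity when $\alpha\geq1/2$ or $(1-\alpha)(1-\beta)<1/3$; see \cite[Theorem~1]{MMVW10}. Conjectures~1.1 and~7.1 in \cite{BFMP01} say that ergodicity fails, in continuous and in discrete time, when $\alpha<1/2$ and $\beta$ is small. MacPhee, Menshikov, Volkov, and Wade \cite[Theorem~2]{MMVW10} came close. They showed that for $(1-\alpha)(1-\beta)\geq1/2$, the hitting time of $\txH$ in discrete time has no finite moment of order greater than one. We prove the conjectures and find that the curve in \cite{MMVW10} is the critical one.

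\begin{corollary}{\bf(Phase transition of the exclusion-voter model)}\label{C:EV}
Let $0<\beta<1$ and $0\leq\alpha<1$. In continuous as well as in discrete time, the exclusion-voter model modulo translations is ergodic if and only if
\[
(1-\alpha)(1-\beta)<\tfrac12.
\]
In this case $\pi(I_1)=\big(1-2(1-\alpha)(1-\beta)\big)^{-1}$.
\end{corollary}

Some questions remain open. When $c$ changes sign, Theorem~\ref{T:gen} applies, but our explicit conditions are only partial (Remark~\ref{R:sign}). We do not treat asymmetric $p$ with $\sigma^2=\infty$. Theorem~\ref{T:sym} does not extend to that case, since $\txH$ is absorbing if $q$ is nearest-neighbor and $p$ vanishes on the negative integers. Finally, when tightness fails, we do not decide between null recurrence and transience.

\section{Proof of Theorems~\ref{T:sym}--\ref{T:asym} and Corollary~\ref{C:EV}}

We deduce the main results from two lemmas and three propositions, which are proved in Sections~\ref{S:3} and~\ref{S:4}. Let $D(x):=\sum_i|x(i)-\xH(i)|$. By the triangle inequality,
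\begin{equation}\label{tri}
|I_{n+k}-I_n|\leq I_k\leq|k|I_1,\qquad I_k\leq|k|+2D.
\end{equation}
The total jump rate in $x\in\Si$ is therefore at most a constant times $I_1(x)\leq1+2D(x)$, and a jump changes $D$ by at most two. Comparison with a linear birth process shows that $X$ does not explode and that $\E_x[I_1(X_t)]$ is locally bounded in $t$. Dynkin's formula
\[
\E_x[f(X_\rho)]=f(x)+\E_x\Big[\int_0^\rho Gf(X_t)\,\di t\Big]
\]
holds for a stopping time $\rho$ if $\E_x[\int_0^\rho I_1(X_t)\di t]<\infty$ and the possible jumps of $f(X_t)$ up to time $\rho$ are uniformly bounded. It also holds if $\E_x[\rho]<\infty$ and $f$ depends on finitely many sites.

The number of {\em inversions}, i.e., pairs $i<j$ with $x(i)>x(j)$, was used in \cite{CD95}, and its drift was calculated in \cite{BFMP01,SS08}. We use a truncated version. Since $\sum_i(x(i+n)-x(i))=n$, the number of inversions with $j-i\leq N$ is
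\[
f_N(x):=\frac12\sum_{n=1}^N\big(I_n(x)-n\big).
\]
For fixed $N$, this function is nonnegative and has bounded jumps.

\begin{lemma}{\bf(Truncated number of inversions)}\label{L:inv}
Assume that $\sigma^2<\infty$. Then $|Gf_N|\leq6\sigma^2I_1$ for all $N$, and
\[
\lim_{N\to\infty}Gf_N(x)=\frac12\Big(\sigma^2-\sum_{n=1}^\infty c(n)I_n(x)\Big)\qquad(x\in\Si).
\]
\end{lemma}

One cannot bound $I_1$ pointwise by a multiple of $I_n$, because of periodic patterns. The next lemma gives such a bound after integration over time.

\begin{lemma}{\bf(Comparison of boundaries)}\label{L:comp}
For each $n\geq1$ there are $\ell\geq n$ and $C<\infty$ with the following property. For $\Lambda\subset\Z$, let
\begin{align*}
B_\Lambda(x)&:=|\{i\in\Lambda:x(i-1)\neq x(i)\}|,\\
B^n_\Lambda(x)&:=|\{j:{\rm dist}(j,\Lambda)\leq\ell,\ x(j)\neq x(j+n)\}|.
\end{align*}
Then, for each $x\in\Si$ and each stopping time $\rho$ with finite mean,
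\[
\E_x\Big[\int_0^\rho B_\Lambda(X_t)\,\di t\Big]\leq C\,\E_x\Big[B^n_\Lambda(X_\rho)+\int_0^\rho B^n_\Lambda(X_t)\,\di t\Big].
\]
This remains true if translations of the whole configuration are added to the dynamics at a constant rate.
\end{lemma}

The following result plays the role of \cite[Proposition~4]{SS08}, which assumes that $p$ is symmetric and is proved differently.

\begin{proposition}{\bf(Few boundaries imply tightness)}\label{P:few}
Condition {\rm(iii)} of Theorem~\ref{T:gen} implies interface tightness.
\end{proposition}

The negative results rest on the last two propositions. Put
\[
\tau_{\rm H}:=\inf\{t\geq0:\ti X_t=\txH\},\qquad\tau:=\inf\{t\geq1:\ti X_t=\txH\},
\]
and
\[
\bar a(j):=\sum_{|k|\geq j}a(k),\qquad\mu(j):=\sum_{i=1}^\infty\bar a(i)(i\wedge j)\qquad(j\geq1).
\]
By (\ref{ass}), $0<\mu(j)<\infty$.

\begin{proposition}{\bf(Lifetime of a defect)}\label{P:defect}
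Assume that $p$ is symmetric and let $j\geq8$. Suppose that $x\in\Si$ contains a one directly followed by $j-1$ zeroes, or a zero directly preceded by $j-1$ ones. Then $\E_x[\tau_{\rm H}]\geq2^{-15}j/\mu(j)$.
\end{proposition}

\begin{proposition}{\bf(Tightness implies few boundaries)}\label{P:main}
Assume that $\sigma^2<\infty$ and that interface tightness holds. Then $\E[\int_0^\tau I_1(X_t)\,\di t]<\infty$.
\end{proposition}

\prf{Theorem~\ref{T:sym}} Sufficiency is \cite[Theorem~1]{SS08}, and also a special case of Theorem~\ref{T:asym}. Conversely, assume interface tightness. In the state $\xH$, site $-j$ receives a one at rate $\sum_{k\geq j}a(-k)$, and site $j-1$ receives a zero at rate $\sum_{k\geq j}a(k)$. For $j\geq8$, either event produces a state as in Proposition~\ref{P:defect}. When we sum over $j$, each transition is counted at most twice. The mean return time to $\txH$ is finite, so conditioning on the first jump gives
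\[
\sum_{i=1}^\infty\bar a(i)\frac{i}{\mu(i)}<\infty.
\]
Choose $i_0$ such that the terms with $i>i_0$ sum to at most $1/2$. Since $\mu(i)$ is nondecreasing and $\mu(i)/i$ is nonincreasing, we have $(i\wedge j)/\mu(j)\leq i/\mu(i)$ for all $i,j\geq1$. Hence
\[
1=\sum_{i=1}^\infty\bar a(i)\frac{i\wedge j}{\mu(j)}\leq\frac1{\mu(j)}\sum_{i\leq i_0}i\,\bar a(i)+\frac12\qquad(j\geq1).
\]
It follows that $\mu$ is bounded. This means that $\sum_ii\,\bar a(i)<\infty$, which is equivalent to $\sigma^2<\infty$.\qed

\prf{Theorem~\ref{T:gen}} Clearly (ii) implies (iii), and (iii) implies (i) by Proposition~\ref{P:few}. Assume (i). Then $\tau$ is a regeneration time of $\ti X$ with finite mean, so
\[
\E\Big[\int_0^\tau f(\ti X_t)\,\di t\Big]=\E[\tau]\,\pi(f)
\]
for nonnegative or $\pi$-integrable $f$. Proposition~\ref{P:main} gives $\pi(I_1)<\infty$. By invariance of $\pi$, we have $\pi(\{\txH\})\E[I_1(X_t)]\leq\pi(I_1)$, which proves (ii). Since $f_N(X_0)=f_N(X_\tau)=0$, Dynkin's formula shows that $\pi(Gf_N)=0$. Now (\ref{equi}) follows from Lemma~\ref{L:inv} and dominated convergence.\qed

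\prf{Theorem~\ref{T:asym}} If $c\leq0$, then (\ref{equi}) cannot hold, since $\sigma^2>0$. This proves (ii). For (i) we follow the method of \cite{SS08}. Choose $m$ with $c(m)>0$. By Dynkin's formula, Lemma~\ref{L:inv}, and dominated convergence,
\[
0\leq\lim_{N\to\infty}2\,\E[f_N(X_T)]\leq\sigma^2T-c(m)\int_0^T\E[I_m(X_t)]\,\di t\qquad(T\geq0).
\]
In particular, there are arbitrarily large $T$ with $\E[I_m(X_T)]\leq2\sigma^2/c(m)$. For these $T$, apply Lemma~\ref{L:comp} with $n=m$, $\Lambda=\Z$, and $\rho=T$. This yields condition (iii) of Theorem~\ref{T:gen}.\qed

\begin{remark}\label{R:sign}\rm{\bf(Changing signs)}
The proof of (i) only uses that $\sum_nc(n)I_n\geq\eps I_m$ for some $\eps>0$ and $m\geq1$. The proof of (ii) only uses that $\sum_nc(n)I_n\leq0$. Since $I_n\leq nI_1$, tightness holds if $c(1)>\sum_{n\geq2}n\,c(n)^-$, and fails if $-c(1)\geq\sum_{n\geq2}n\,c(n)^+$. Thus every model with $\sigma^2<\infty$ becomes tight when $p(1)$ is increased sufficiently, and loses tightness when $p(-1)$ is increased sufficiently.
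\end{remark}

\prf{Corollary~\ref{C:EV}} For these parameters the chain is irreducible \cite[Proposition~1]{MMVW10}, so ergodicity in continuous time is the same as interface tightness. The rates (\ref{EV}) give $\sigma^2=1$, $c(1)=1-2(1-\alpha)(1-\beta)$, and $c(n)=0$ for $n\geq2$. The claims in continuous time therefore follow from Theorem~\ref{T:asym} and (\ref{equi}).

The continuous-time chain makes the steps of the discrete-time chain at rate $I_1\geq1$. So if the latter is positively recurrent, then so is the former. Conversely, if $\pi$ exists, then $I_1\,\di\pi$ is an invariant measure for the discrete-time chain, and it is finite by Theorem~\ref{T:gen}.\qed

\section{Proof of Lemmas~\ref{L:inv} and \ref{L:comp}, and Propositions~\ref{P:few} and \ref{P:defect}}\label{S:3}

{\bf Proof of Lemma~\ref{L:inv}} Write $G=\sum_k(q(k)G^{\rm v}_k+p(k)G^{\rm s}_k)$, where $G^{\rm v}_k$ and $G^{\rm s}_k$ collect the infections and the swaps in (\ref{gen}) with $i-j=k$. Considering separately the infection of either site of a pair $(i,i+n)$, we find that
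\[
G^{\rm v}_kI_n=I_{n+k}+I_{n-k}-2I_n\qquad(n\geq1).
\]
This is even in $k$, so let $k>0$. The sum over $n$ telescopes. Using $I_{-n}=I_n$ and $I_0=0$, we get
\[
2G^{\rm v}_kf_N=\sum_{l=1}^k\big(I_{N+l}-I_{N+l-k}\big)-I_k.
\]
By (\ref{tri}), $|G^{\rm v}_kf_N|\leq k^2I_1$. Since $I_n(x)=n$ for large $n$, we also have $G^{\rm v}_kf_N\to\frac12(k^2-I_k)$ pointwise.

Exchanging the types at $i$ and $i+1$ changes $f_N$ by at most three. Indeed, only the pairs $(i,i+1)$, $(i-N,i)$, and $(i+1,i+1+N)$ contribute to the net change. A swap over distance $|k|$ is a product of fewer than $2|k|$ such exchanges, so $|G^{\rm s}_kf_N|\leq6|k|I_k\leq6k^2I_1$.

For $k$ of either sign, there are $\frac12(I_k(x)-k)$ sites $j$ with $x(j)=1$ and $x(j+k)=0$. Each of the corresponding swaps changes the total number of inversions by $-k$. Therefore $G^{\rm s}_kf_N\to\frac12(k^2-kI_k)$ pointwise. We now sum over $k$ and use dominated convergence.\qed

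\prf{Lemma~\ref{L:comp}} Choose a finite set ${\cal K}\subset\{k:a(k)>0\}$ that generates $\Z$. Put $\delta:=\min_{k\in\cal K}a(k)$ and $\ell:=2n+\max_{k\in\cal K}|k|$. Let $e_i(x)$ be the indicator that the window $W_i:=[i-\ell,i+\ell]$ contains two sites $j,j+n$ of different types. We claim that, for some constant $C'$,
\begin{equation}\label{local}
\delta\,1_{\{x(i-1)\neq x(i)\}}\leq Ge_i(x)+C'e_i(x).
\end{equation}
If $e_i(x)=1$, this holds because the total rate of transitions affecting $W_i$ is bounded. If $e_i(x)=0$, then every transition makes a nonnegative contribution to $Ge_i(x)$. So it remains to consider the case that $e_i(x)=0$ and $x(i-1)\neq x(i)$.

In this case $x$ agrees on $W_i$ with a nonconstant $n$-periodic sequence $y$. Some $k\in\cal K$ is not a period of $y$. The numbers $y(j)-y(j+k)$ with $i\leq j<i+n$ sum to zero and do not all vanish. Hence $y(j)=1$ and $y(j+k)=0$ for one such $j$. At rate $a(k)\geq\delta$, site $j+k$ receives the one from $j$ by an infection or a swap. Let $j^*$ be the rightmost site changed by this transition. Afterwards $j^*$ and $j^*+n$ have different types, and both lie in $W_i$. This proves (\ref{local}), also when translations are added.

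We apply Dynkin's formula to $e_i$ and sum over $i\in\Lambda$. Since $\sum_{i\in\Lambda}e_i\leq(2\ell+1)B^n_\Lambda$, the lemma follows.\qed

\prf{Proposition~\ref{P:few}} We construct an invariant law by counting how often a given interface appears as an isolated part of $X_t$. By assumption, there is a $C<\infty$ such that $\int_0^{2n}\E[I_1(X_t)]\di t\leq Cn$ for infinitely many integers $n$. Choosing a suitable integer in $[n,2n)$ for each of these, we find $T_m\to\infty$ with
\begin{equation}\label{Tm}
\int_0^{T_m}\E[I_1(X_t)]\,\di t\leq CT_m,\qquad\int_{T_m}^{T_m+1}\E[I_1(X_t)]\,\di t\leq C.
\end{equation}
Let $\lambda_m:=T_m^{-1}\int_0^{T_m}\P[X_t\in\cdot\,]\di t$. For $y\in\Si$, and $L$ so large that $y$ is not constant on $[-L,L]$, put
\[
N_{y,L}(x):=|\{i:x(i+j)=y(j)\mbox{ for all }|j|\leq L\}|.
\]
Then $N_{y,L}\leq I_1$, and $N_{y,L}$ is nonincreasing in $L$. After passing to a diagonal subsequence, we can define
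\[
\nu(y):=\lim_{L\to\infty}\lim_{m\to\infty}\lambda_m(N_{y,L})\qquad(y\in\Si).
\]
If $y'$ is $y$ translated by one step, then $N_{y',L+1}\leq N_{y,L}$. Hence $\nu(y)$ depends only on $\ti y$, and defines a measure $\ti\nu$ on the translation classes.

{\em The measure $\ti\nu$ is finite.} Represent finitely many distinct classes by states $y_1,\ldots,y_r$ whose leftmost one is at the origin. For large $L$ these states differ on $[-L,L]$, so $\sum_sN_{y_s,L}\leq I_1$. Thus the mass of $\ti\nu$ is at most $C$.

{\em The measure $\ti\nu$ is not zero.} We have $\lambda_m(I_1\leq2C)\geq1/2$. On this event, view the vector of distances between consecutive boundaries as an element of the disjoint union of the spaces $(\N\cup\{\infty\})^{n-1}$, with $n\leq2C$ odd. This union is compact and countable. So along a subsequence, the image measures converge weakly to a measure that has an atom $g$, say of mass $\eps>0$.

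The infinite coordinates of $g$ split the boundaries into groups, and at least one group has odd size. The first such group has zeroes on its left and ones on its right, so it is the set of boundaries of some $y\in\Si$. For each $L$, we have $N_{y,L}(x)\geq1$ whenever the distance vector of $x$ lies in a sufficiently small open neighborhood of $g$. Therefore $\nu(y)\geq\eps$.

{\em The measure $\ti\nu$ is invariant for the time-one kernel.} Fix $z\in\Si$ and a large $L$. By the Feller property (see \cite{Lig85}), the function $\phi(x):=\P_x[X_1=z\mbox{ on }[-L,L]]$ is continuous in the product topology. Let $Y\subset\Si$ be finite and let $\delta\in(0,1)$. For large $L'$, the elements of $Y$ differ on $[-L',L']$, and $\phi(x)\geq(1-\delta)\phi(y)$ whenever $x$ agrees with $y\in Y$ on $[-L',L']$. Consequently
\[
\E_x[N_{z,L}(X_1)]=\sum_i\phi\big(x(i+\cdot)\big)\geq(1-\delta)\sum_{y\in Y}N_{y,L'}(x)\,\P_y[X_1=z].
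\]
By (\ref{Tm}), the $\lambda_m$-integral of the left-hand side is at most $\lambda_m(N_{z,L})+C/T_m$. We let $m\to\infty$, then $\delta\downarrow0$ and $Y\uparrow\Si$, and finally $L\to\infty$. Using translation invariance, we obtain
\[
\ti\nu(\ti z)\geq\sum_{y\in\Si}\nu(y)\,\P_y[X_1=z]=\sum_{\ti y}\ti\nu(\ti y)\,\P_{\ti y}[\ti X_1=\ti z].
\]
Both sides have the same finite sum over $\ti z$, so equality holds. Normalizing $\ti\nu$ and averaging its evolution over the time interval $[0,1]$ gives an invariant law for $\ti X$.\qed

\prf{Proposition~\ref{P:defect}} The map $x\mapsto1-x(-1-\cdot)$ fixes $\xH$, reflects $q$, and leaves $p$ unchanged. By this symmetry and translation invariance, we may assume that $x(0)=1$ and $x(1)=\cdots=x(j-1)=0$. It suffices to show that
\begin{equation}\label{surv}
\P_x[\tau_{\rm H}\geq t]\geq\frac1{16j},\qquad\mbox{where }t:=2^{-11}j^2/\mu(j).
\end{equation}

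Let $v:=\sum_kka(k)$. Let $S_s$ be the position at time $s$, minus $vs$, of a random walk that starts at zero and jumps by $k$ at rate $a(k)$. Since $\sum_{i=1}^{n}(i\wedge j)\geq\frac12n(n\wedge j)$, we have $\sum_ka(k)|k|(|k|\wedge j)\leq2\mu(j)$. Treating the jumps of size at most $j$ and the larger jumps separately, we get
\[
\E|S_t|\leq\sqrt{2t\mu(j)}+4t\mu(j)/j\leq j/16.
\]
By Doob's inequality,
\begin{equation}\label{tube}
\P\big[\sup_{s\leq t}|S_s|<j/8\big]\geq\tfrac12.
\end{equation}

Since $p$ is symmetric, we can construct $X$ from independent Poisson processes of two kinds of marks. Infection marks from $i$ to $i+k$ have rate $q(k)$. Swap marks on the unordered pair $\{i,i+k\}$ have rate $p(k)$ and exchange the two types. Tracing the type of site $i$ at time $t$ backwards gives an ancestral line $(\gamma^i_s)_{0\leq s\leq t}$ with $\gamma^i_t=i$, along which $X_s(\gamma^i_s)$ is constant. The process $(\gamma^i_s-\gamma^i_0-vs)_{s\leq t}$ has the same law as $(S_s)_{s\leq t}$.

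Consider the disjoint space-time tubes
\[
U_1:=\{(i,s):|i-vs|<j/8\},\qquad U_2:=\{(i,s):j/8<i-vs<7j/8\}.
\]
Let $Z$ be the number of sites $i$ such that $\gamma^i$ stays in $U_1$ and $\gamma^i_0=0$. Let $\cal E$ be the event that the ancestral line of the site $\lfloor j/2+vt\rfloor$ stays in $U_2$. On $\{Z\geq1\}\cap\cal E$ there is a one to the left of a zero at every time in $[0,t]$, so $\tau_{\rm H}\geq t$.

By (\ref{tube}) and $j\geq8$, we have $\P[{\cal E}]\geq1/2$. By translation invariance, $\E[Z]$ equals the probability in (\ref{tube}), and
\[
\E[Z^2]\leq\sum_{i,n}\P[\gamma^i_0=\gamma^{i+n}_0=0]=\sum_n\P[\gamma^0_0=\gamma^n_0]\leq2\sum_n\P\big[|S_t|\geq|n|/2\big]\leq2+8\E|S_t|\leq j.
\]

Let $\omega$ be the Poisson process of swap marks with one end in each tube. Apart from $\omega$, the variable $Z$ depends only on the infection marks pointing into $U_1$ and on the remaining swap marks with an end in $U_1$. The same holds for $\cal E$ and $U_2$. Thus $Z$ and $\cal E$ are conditionally independent given $\omega$.

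A line that meets a mark of $\omega$ leaves its tube. So $\E[Z\,|\,\omega]$ and $\P[{\cal E}\,|\,\omega]$ are both nonincreasing in $\omega$. By the Harris--FKG inequality, square integrable nonincreasing functions of a Poisson process are nonnegatively correlated \cite[Theorem~20.4]{LP18}. Hence $\E[Z1_{\cal E}]\geq1/4$, and by Cauchy--Schwarz
\[
\P[\{Z\geq1\}\cap{\cal E}]\geq\frac{\E[Z1_{\cal E}]^2}{\E[Z^2]}\geq\frac1{16j}.
\]
This proves (\ref{surv}).\qed

\section{Proof of Proposition~\ref{P:main}}\label{S:4}

When $p$ is asymmetric, the ancestral lines of the previous proof are not available, and we use monotonicity in their place. The aim is to show that the size of an excursion from $\txH$ has a finite second moment. Monotonicity implies that an excursion cannot grow much faster than an interface started in $\xH$ moves. Large excursions must therefore last long, and the finiteness of $\E[\tau]$ limits how often they occur.

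Throughout this section we assume interface tightness and $\sigma^2<\infty$. Constants $C$ depend only on $q$ and $p$; in particular, they may depend on $\E[\tau]$. The letters $K$ and $R$ denote positive integers. We fix $k_0$ with $q(k_0)>0$, put $n_0:=|k_0|$, and take $\ell$ from Lemma~\ref{L:comp} with $n=n_0$.

We first remove the drift $v:=\sum_kkq(k)$. To this end, we add to the dynamics translations of the whole configuration by $-{\rm sgn}(v)$, at rate $|v|$. This does not affect $\ti X$, and we keep the notation $X$ and $G$. On linear functions of $x$, the infections and translations together act like infections with the rates $\bar q:=q+|v|1_{\{-{\rm sgn}(v)\}}$, and $\sum_kk\bar q(k)=0$. The position of the interface,
\[
M(x):=\sum_i\big(\xH(i)-x(i)\big),
\]
is not changed by swaps. It satisfies
\begin{equation}\label{M}
|M|\leq D,\qquad GM=0,\qquad G(M^2)\geq q(k_0)I_{n_0}.
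\end{equation}
In particular, $M(X_t)$ is a martingale.

Let
\[
\rho_K:=\inf\{t\geq0:D(X_t)\geq K\},\qquad\zeta_K:=\rho_K\wedge\tau.
\]
If $D(X_0)<K$, then $D(X_t)\leq K+1$ for $t\leq\rho_K$. We apply (\ref{M}), (\ref{tri}), and Lemma~\ref{L:comp} at time $\rho_K\wedge t$ and let $t\to\infty$. This gives
\begin{equation}\label{act}
\E_x\Big[\int_0^{\rho_K}I_1(X_t)\,\di t\Big]\leq CK^2\qquad(x\in\Si).
\end{equation}

For the process started in $\xH$, define
\[
\Delta:=\sup_{t\leq\tau}D(X_t),\quad r(K):=\P[\Delta\geq K],\quad V(K):=1+\E[(\Delta\wedge K)^2],\quad\theta(K):=\frac{K^2}{V(K)}.
\]
Both $V$ and $\theta$ are nondecreasing, $\theta(K)\leq K^2$, and $\theta(K)\to\infty$ since $\Delta<\infty$ a.s. One should think of $\theta(K)$ as the time that the interface needs to move a distance $K$. We also put
\begin{align*}
D_R(x)&:=\sum_{i<-R}x(i)+\sum_{i\geq R}(1-x(i)),&\eta(R)&:=\sum_{|k|>R}|k|a(k),\\
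H_R(x)&:=|\{i:|i|>R,\ x(i-1)\neq x(i)\}|,&h_K(R)&:=\E\Big[\int_0^{\zeta_K}H_R(X_t)\,\di t\Big].
\end{align*}
By (\ref{act}), $h_K(R)$ is finite.

\begin{lemma}{\bf(Speed limit)}\label{L:speed}
For all $x\in\Si$, $R\geq1$, and $t\geq0$,
\[
\P_x[\rho_{8R}\leq t]\leq\frac{10(t+1)}{\theta(R)}+\frac{D_R(x)}{R}.
\]
\end{lemma}

The last term is controlled by the following estimate.

\begin{lemma}{\bf(Little happens far away)}\label{L:far}
For all $K\geq1$ and $R\geq\ell$,
\begin{align}
\E[D_{4R}(X_{\zeta_K})]&\leq C\big(R^{-1}h_K(R)+\eta(R)\big),\label{far1}\\
h_K(8R)&\leq CK\big(R^{-1}h_K(R)+\eta(R)\big).\label{far2}
\end{align}
\end{lemma}

\prf{Proposition~\ref{P:main}} Let $A\geq2^{20}$ be a power of two, to be chosen below. The constants $C$ will not depend on $A$. Let $K\geq\ell$ be so large that $\theta(K)\geq A^3$, and write $z(K):=K^{-2}h_K(K)$. Applying (\ref{far2}) five times, starting from $R=2^{-20}AK\geq K$, we get
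\begin{equation}\label{five}
h_K(AK)\leq h_K(AK/32)\leq CA^{-5}K^2z(K)+CK\eta(K).
\end{equation}

We have $\P[\rho_K\leq\tau]=r(K)$. The strong Markov property at $\rho_K$ and (\ref{act}) therefore give $h_{AK}(AK)\leq h_K(AK)+C(AK)^2r(K)$. By (\ref{five}),
\begin{equation}\label{zrec}
z(AK)\leq Cr(K)+CA^{-7}z(K)+C\eta(K)/K.
\end{equation}

Next, let $t:=A^{-3}\theta(K)\geq1$ and $R:=AK/8$. If $\Delta\geq AK$ and $\tau\leq t$, then $\rho_K\leq\tau$ and $\rho_{8R}\leq\rho_K+t$. The strong Markov property at $\rho_K$ and Lemma~\ref{L:speed} show that
\[
r(AK)\leq\P[\tau>t]+20A^{-3}r(K)+R^{-1}\E[D_R(X_{\zeta_K})].
\]
We bound the last term by (\ref{far1}) and (\ref{five}), and find
\begin{equation}\label{rrec}
r(AK)\leq\P[A^3\tau>\theta(K)]+20A^{-3}r(K)+CA^{-7}z(K)+C\eta(K)/K.
\end{equation}
Put $w:=r+A^{-3}z$. By (\ref{zrec}) and (\ref{rrec}), there is a constant $C_0$, independent of $A$ and $K$, such that
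\[
w(AK)\leq C_0A^{-3}w(K)+\P[A^3\tau>\theta(K)]+C_0\eta(K)/K.
\]

Now fix $A\geq2C_0$, and set $K_j:=A^j$, $\theta_j:=\theta(K_j)$, and $u_j:=\theta_jw(K_j)$. Since $\theta_{j+1}\leq A^2\theta_j$ and $\theta_j\leq K_j^2$, we have for all large $j$
\begin{equation}\label{urec}
u_{j+1}\leq\tfrac12u_j+A^2\theta_j\P[A^3\tau>\theta_j]+C_0A^2K_j\eta(K_j).
\end{equation}
Moreover,
\begin{equation}\label{Vrec}
V(K_{j+1})\leq V(K_j)+K_{j+1}^2r(K_j)\leq(1+A^2u_j)V(K_j).
\end{equation}

We use these two inequalities twice. The last term in (\ref{urec}) is summable, because $\sum_jK_j\eta(K_j)\leq2\sigma^2$. The middle term tends to zero, because $\E[\tau]<\infty$ and $\theta_j\to\infty$. Hence $u_j\to0$. By (\ref{Vrec}), this implies $\theta_{j+1}/\theta_j\to A^2$. So there is a $j_0$ such that $\theta_{j+1}\geq2\theta_j$ for $j\geq j_0$, and then
\[
\sum_{j\geq j_0}\theta_j\P[A^3\tau>\theta_j]\leq2A^3\E[\tau]<\infty.
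\]
Now (\ref{urec}) gives $\sum_ju_j<\infty$, and (\ref{Vrec}) shows that $V$ is bounded. Thus $\E[\Delta^2]<\infty$.

Finally, by (\ref{M}),
\[
q(k_0)\E\Big[\int_0^{\zeta_K}I_{n_0}(X_t)\,\di t\Big]\leq\E[M(X_{\zeta_K})^2]\leq\E[\Delta^2].
\]
We let $K\to\infty$ and apply Lemma~\ref{L:comp} with $\Lambda=\Z$ and $\rho=\tau$. Since $I_{n_0}(X_\tau)=n_0$, the proposition follows.\qed

\prf{Lemma~\ref{L:speed}} We first show that the process started in $\xH$ satisfies
\begin{equation}\label{heav}
\P[\rho_{2R}\leq t]\leq5(t+1)/\theta(R).
\end{equation}
Iterating the stopping time $\tau$ cuts the path into cycles. When each cycle is translated so as to start in $\xH$, they are i.i.d. Let $(\Delta_m,\xi_m)$ be the value of $(\Delta,M(X_{\zeta_R}))$ for the $m$-th translated cycle. By optional stopping, $\E[\xi_m]=0$. Also $|\xi_m|\leq\Delta_m\wedge(R+1)$, so $\E[\xi_m^2]\leq4V(R)$.

As $\tau\geq1$, the first $N:=\lfloor t\rfloor+1$ cycles cover $[0,t]$. Suppose that $\Delta_m<R$ and $|\xi_1+\cdots+\xi_m|<R$ for all $m\leq N$. Then these partial sums are the positions of the interface at the ends of the cycles, and $D(X_s)<2R$ for all $s\leq t$. By the inequalities of Markov and Kolmogorov, the supposition fails with probability at most $NV(R)/R^2+4NV(R)/R^2$. This proves (\ref{heav}).

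We now couple processes with different initial states by applying the same maps at the same Poisson times. An infection copies $x(j)$ to site $i$. A swap from $j$ to $i$ replaces $(x(j),x(i))$ by $(x(j)\wedge x(i),x(j)\vee x(i))$. These maps and the translations preserve the coordinatewise order.

Let $X$, $Y$, and $X^+$ start in $x$, $1_{[-R,\infty)}$, and $x\vee1_{[-R,\infty)}$, respectively. Then $X_s\leq X^+_s$ and $Y_s\leq X^+_s$. Writing $\|\cdot\|$ for the $\ell^1$-norm, we have
\[
\sum_{i<0}X_s(i)\leq\|X^+_s-Y_s\|+\|Y_s-Y_0\|+R.
\]
Here $\|X^+_s-Y_s\|=M(Y_s)-M(X^+_s)$ is a nonnegative martingale. It reaches $R$ with probability at most $R^{-1}\sum_{i<-R}x(i)$. By (\ref{heav}), $\|Y_s-Y_0\|$ reaches $2R$ by time $t$ with probability at most $5(t+1)/\theta(R)$. If neither happens, then $\sum_{i<0}X_s(i)<4R$ for all $s\leq t$.

The same argument, with the initial states $1_{[R,\infty)}$ and $x\wedge1_{[R,\infty)}$, applies to $\sum_{i\geq0}(1-X_s(i))$. Adding the two estimates proves the lemma.\qed

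\prf{Lemma~\ref{L:far}} Let $g(i)=1$ for $i\leq-4R$ and $g(i)=0$ for $i\geq-2R$, with linear interpolation in between. Put $F(x):=\sum_ig(i)x(i)$. We claim that
\begin{equation}\label{GF}
|GF(x)|\leq C\big(R^{-1}H_R(x)+\eta(R)\big)\qquad(x\in\Si).
\end{equation}

Consider first the swaps. Since $\sum_i|g(i+k)-g(i)|=|k|$, those with $|k|>R$ contribute at most $\eta(R)$. A swap with $|k|\leq R$ changes $F$ by at most $|k|/R$. It does so only if both sites lie to the left of $-R$ and have a boundary between them. There are at most $|k|H_R(x)$ such pairs, so these swaps contribute at most $\sigma^2H_R(x)/R$.

The infections and translations contribute $\sum_k\bar q(k)\Phi_k(x)$, where
\[
\Phi_k(x):=\sum_ig(i)\big(x(i-k)-x(i)\big)=\sum_ix(i)\big(g(i+k)-g(i)\big).
\]
We have $|\Phi_k|\leq|k|$, so the terms with $|k|>R$ again contribute at most $\eta(R)$. With $y(j):=x(j-1)-x(j)$, we have for $k>0$
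\[
\Phi_k(x)=\sum_jy(j)\sum_{l=0}^{k-1}g(j+l),\qquad\Phi_{-k}(x)=-\sum_jy(j)\sum_{l=1}^{k}g(j-l).
\]
For $|l|\leq R$, the difference $|g(j+l)-g(j)|$ is at most $|l|/R$, and it vanishes unless $j<-R$. Hence
\[
|\Phi_k-k\Phi_1|\leq k^2H_R/R\qquad(|k|\leq R).
\]
Moreover, $|\Phi_1|\leq1$, and $|\sum_{|k|\leq R}k\bar q(k)|\leq\eta(R)$ because $\bar q$ has mean zero. This proves (\ref{GF}).

Write $\zeta:=\zeta_K$ and $\Theta:=R^{-1}h_K(R)+\eta(R)$. Since $F(\xH)=0$ and $\E[\zeta]\leq\E[\tau]$, Dynkin's formula and (\ref{GF}) give
\begin{equation}\label{EF}
\E[F(X_\zeta)]\leq\E\Big[\int_0^\zeta|GF(X_t)|\,\di t\Big]\leq C\Theta.
\end{equation}
This bounds the contribution of the negative half-line to (\ref{far1}).

Let $Q(x)$ be the number of pairs $j,j+n_0$ in $(-\infty,-4R]$ with $x(j)\neq x(j+n_0)$. An infection within such a pair changes $F$ by $\pm1$. Therefore
\[
G(F^2)\geq2F\,GF+q(k_0)Q.
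\]
Up to time $\zeta$ we have $0\leq F\leq D\leq2K$. By Dynkin's formula and (\ref{EF}),
\[
q(k_0)\E\Big[\int_0^\zeta Q(X_t)\,\di t\Big]\leq2K\E[F(X_\zeta)]+4K\E\Big[\int_0^\zeta|GF(X_t)|\,\di t\Big]\leq CK\Theta.
\]
Also $Q\leq2F$, so $\E[Q(X_\zeta)]\leq C\Theta$. Take $\Lambda:=\{i:i<-8R\}$. Since $R\geq\ell\geq n_0$, we have $B^{n_0}_\Lambda\leq Q$. Lemma~\ref{L:comp} now yields
\[
\E\Big[\int_0^\zeta B_\Lambda(X_t)\,\di t\Big]\leq CK\Theta,
\]
which bounds the contribution of the negative half-line to (\ref{far2}).

For the positive half-line, we apply the same argument to the process $1-X_t(-1-\cdot)$. This transformation reflects $q$ and preserves $p$, $D$, $H_R$, and $\zeta_K$. The reflection of $q$ does not change $\eta$.\qed

\end{document}
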